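\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\cM{\mathcal M}
\newcommand\cH{\mathcal H}
\newcommand\cT{\mathcal T}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cR{\mathcal R}
\newcommand\pa{\partial}
\newcommand\one{\mathbf 1}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ran{\operatorname{Ran}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Weyl's Law and a Uniform Mourre Estimate\\ for the Bound States of the $SU(2)$ Matrix Model}
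\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the positive eigenvalues of the $SU(2)$ BFSS Hamiltonian, all of which are embedded in its continuous spectrum. For each $\epsilon>0$, the number in $[\epsilon,E]$ is $E^{18}/(8!\,18!)+O(E^{69/4})$. To leading order, the bound states therefore fill the whole classical phase volume. The upper bound rests on a Mourre estimate along the flat directions with explicit dependence on the energy.
\end{abstract}

\section{Introduction}

Several recent papers have studied the bound states of the $SU(2)$ matrix model of Banks, Fischler, Shenker and Susskind~\cite{BFSS}. This model describes the relative motion of two D0-branes, and is the simplest regularization of the eleven dimensional supermembrane~\cite{dWHN}. Its configuration space is the space $\cM$ of real $3\times9$ matrices $X=(X^a_i)$, with columns $X_i\in\bbR^3$. The Hamiltonian is\footnote{The operator used in~\cite{BL,Qi} is unitarily equivalent to $2^{-2/3}H$.}
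\begin{equation}\label{ham}
\begin{gathered}
H=-\Delta+V(X)+B(X),\\
V=\sum_{i<j}|X_i\times X_j|^2,\qquad
B=i\,\varepsilon_{abc}X^a_j\gamma^j_{\alpha\beta}\theta^b_\alpha\theta^c_\beta .
\end{gathered}
\end{equation}
The $\gamma^j$ are real symmetric $16\times16$ matrices with $\{\gamma^i,\gamma^j\}=2\delta^{ij}$. The 48 Hermitian operators $\theta^a_\alpha$ satisfy $\{\theta^a_\alpha,\theta^b_\beta\}=\delta^{ab}\delta_{\alpha\beta}$ and act irreducibly on a space $F$ of dimension $2^{24}$. The Hilbert space $\cH$ consists of the gauge invariant elements of $L^2(\cM;F)$. On $\cH\cap C_c^\infty$ the operator $H$ is essentially self adjoint and, by supersymmetry, non-negative, see~\cite[Section 2.1]{Qi}.

The potential $V$ vanishes on the cone $\Sigma$ of matrices of rank at most one, which we call the \emph{valley}. Far out in the valley, $B$ cancels the zero point energy of the transverse oscillations. De Wit, L\"uscher and Nicolai~\cite{dWLN} deduced that the spectrum is $[0,\infty)$. It was long expected that there are no positive eigenvalues, but it is shown in~\cite{OAI} that there are infinitely many. Bound states of small spin are found in~\cite{BL}, see also~\cite{SZ}. Sethi~\cite{Sethi} proves that a $\Spin(9)$-sector has discrete spectrum if its highest weight satisfies $\lambda_2>2$, and finds the asymptotics of the lowest energy in a family of such sectors. Qi~\cite{Qi} proves asymptotic completeness, with the bound states as constituents.

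These results leave open how many bound states there are. We know of no earlier asymptotic formula, or polynomial upper bound, for their number. Fix $\epsilon>0$, and let $N(E)$ be the number of eigenvalues of $H$ in $[\epsilon,E]$, with multiplicity. Our main result, Theorem~\ref{main}, is that
\begin{equation}\label{weyl}
N(E)=\frac{E^{18}}{8!\,18!}+O(E^{69/4}).
\end{equation}
The main term is $\dim F$ times the volume of the gauge reduced phase space below energy $E$, divided by $(2\pi)^{24}$. The effective Planck constant is $h=E^{-3/4}$, so the relative error is $O(h)$, as in the Weyl law on a compact manifold. In this respect the model resembles the modular surface, whose embedded eigenvalues were shown by Selberg to obey the full Weyl law. We also find the eigenvalue asymptotics in each single sector with $\lambda_2>2$.

Eigenvalue counts for potentials with narrowing valleys go back to Simon~\cite{Simon}, who treats operators with discrete spectrum. A weighted supersymmetric toy model is studied in~\cite{Lundholm}. For $H$ the min-max principle gives no upper bound on $N(E)$, because the spectral subspace of $[\epsilon,E]$ is infinite dimensional. We use a positive commutator, in the sense of Mourre~\cite{Mourre}, to bound the mass of an eigenfunction beyond the radius $CE$ by its mass in a shell of that radius. This reduces the problem to a local count of states, which we carry out with Ivrii's rescaling method~\cite{Ivrii}.

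We do not consider whether eigenvalues can accumulate at zero, nor whether the remainder in~\eqref{weyl} can be improved. Our results concern $SU(2)$ only, and do not decide whether the models of higher rank have positive eigenvalues.

\subsection{Contents of the Paper}

Section~\ref{geom} describes the valley and the transverse operators. In Section~\ref{closed} we treat the sectors with discrete spectrum. In Section~\ref{count} we estimate the local density of states and prove~\eqref{weyl}. The proof uses a Mourre estimate and a localization theorem, which are stated in Section~\ref{mourre} and proved in Appendices~\ref{appA} and~\ref{appB}. Two phase space integrals are evaluated in Appendix~\ref{appC}.

\section{Valley Geometry}\label{geom}

The group $K=SO(3)\times\Spin(9)$ acts on $\cM=\bbR^3\otimes\bbR^9$, and on the span $\bbR^3\otimes\bbR^{16}$ of the $\theta^a_\alpha$. The second action lifts to a unitary representation $\tau$ on $F$, and $H$ commutes with $(k\cdot u)(X)=\tau(k)u(k^{-1}X)$. The gauge group acts through $G=SO(3)$. For compactly supported $u\in H^1$ we write
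$$q[u]=\int|\nabla u|^2+\langle(V+B)u,u\rangle .$$

Let $s_1\ge s_2\ge s_3\ge0$ be the singular values of $X$, and set
$$r=s_1,\qquad \rho=(s_2^2+s_3^2)^{1/2}=\dist(X,\Sigma).$$
Both functions are 1-Lipschitz, and $\rho\le\sqrt2\,r$. We have $|B|\le Cr$ and $V=r^2\rho^2+s_2^2s_3^2$. Hence
\begin{equation}\label{Vest}
r^2\rho^2\le V\le2r^2\rho^2,\qquad
|\pa^\alpha V|\le C_\alpha r^2\rho^{2-|\alpha|},\qquad
\rho|\nabla V|\ge2V.
\end{equation}
The second estimate holds because $V$ is a homogeneous quartic vanishing to second order on $\Sigma$. For the third, differentiate along $(s_1,ts_2,ts_3)$ at $t=1$.

Lebesgue measure pushes forward to a constant multiple of $w(s)\,ds$ on the chamber $\cC=\{s_1>s_2>s_3>0\}$, where
$$w(s)=(s_1s_2s_3)^6\prod_{a<b}(s_a^2-s_b^2).$$
The group $G$ acts freely on $\cM\setminus\Sigma$. Let $\kappa_a$ generate the rotations about the $a$th left singular vector of $X$. The vectors $\kappa_aX$ are orthogonal, and $|\kappa_aX|^2=s_b^2+s_c^2$ for $\{a,b,c\}=\{1,2,3\}$. The Riemannian measure on the 24 dimensional quotient is thus the image of
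\begin{equation}\label{nu}
d\nu=\frac{dX}{8\pi^2\prod_{a<b}(s_a^2+s_b^2)^{1/2}} .
\end{equation}
When integrating non-negative functions of $(r,\rho)$ we may use
\begin{equation}\label{vol}
dX\le Cr^{10}\rho^{15}\,dr\,d\rho,\qquad d\nu\le Cr^8\rho^{14}\,dr\,d\rho .
\end{equation}

\subsection{The Transverse Operators}

On $\cT_R=\{r>R,\ \rho<1\}$, $R\ge2$, we use tubular coordinates as in~\cite{FGHHY}. Let $X^0$ have a 1 in the upper left corner and zeros elsewhere. Let $Y\simeq\bbR^{16}$ consist of the matrices whose first row and column vanish, and write $\cM=\bbR X^0\oplus Y\oplus Z$, orthogonally. A point of $\cT_R$ has the form $k(rX^0+y)$, with $y\in Y$ and $|y|=\rho$. The element $k\in K$ is unique up to the stabilizer of $X^0$.

An element $\xi\in Z$ consists of a column $\alpha\in\bbR^2$ and a row $\beta\in\bbR^8$. Let $\hat\xi$ be the infinitesimal rotation, in planes containing the first axes of $\bbR^3$ and $\bbR^9$, for which $\hat\xi X^0=\xi$. Then
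$$\hat\xi(rX^0+y)=(r-S(y))\xi\in Z,\qquad S(y)(\alpha,\beta)=(y\beta,y^t\alpha).$$
The map $S(y)$ is symmetric, of norm at most $|y|$. For a suitable Haar measure, $dX=J\,dk\,dr\,dy$ with $J=\det(r-S(y))$. We represent $v\in C_c^\infty(\cT_R;F)$ isometrically by
\begin{equation}\label{frep}
f(k,r,y)=J^{1/2}\tau(k)^{-1}v\big(k(rX^0+y)\big),
\end{equation}
extended by zero to all $y\in Y$.

Let $\cD_\xi=\pa_{\hat\xi}+d\tau(\hat\xi)$, where $\pa_{\hat\xi}$ is the left invariant vector field on $K$. Let $\cD$ be the vector of these operators for an orthonormal basis of $Z$, and put $\nabla'=(\pa_r,r^{-1}\cD)$. The chain rule gives
\begin{equation}\label{form}
q[v]=\langle a\nabla'f,\nabla'f\rangle+\langle L_rf,f\rangle+\langle Wf,f\rangle ,
\end{equation}
where
\begin{gather*}
a=1\oplus(1-S(y/r))^{-2},\qquad L_r=-\Delta_y+r^2|y|^2+rB(X^0),\\
W=V(y)+B(y)+r^{-2}W_0(y/r).
\end{gather*}
Here $r^{-2}W_0(y/r)=J^{-1/2}\Delta_{r,y}J^{1/2}$, and $W_0$ is smooth in the open unit ball. On $\cT_R$ we have
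\begin{equation}\label{coef}
|a-1|+|y\cdot\pa_ya|\le CR^{-1},\qquad |W|\le C(|y|+R^{-2}).
\end{equation}

Diagonalizing $\gamma^1$ shows that $B(X^0)=2i\gamma^1_{\alpha\beta}\theta^2_\alpha\theta^3_\beta$ is a sum of 16 commuting involutions. Its eigenvalues are $-16,-14,\dots,16$. Write $F=F'\otimes F''$, where $F'$ is the module of the $\theta^2_\alpha,\theta^3_\alpha$, and $F''$ that of the $\theta^1_\alpha$. The lowest eigenspace $F_0$ is the product of a line in $F'$ with $F''$. The spectrum of $L_r$ is therefore $\{0,2r,4r,\dots\}$, and its kernel is $e^{-r|y|^2/2}F_0$.

Let $P$ be the projection onto this kernel, acting at each $(k,r)$. It is independent of $k$, and its $r$-derivative has norm $O(1/r)$. So in $\{r>R\}$,
\begin{equation}\label{commP}
\|[\nabla',P]\|\le CR^{-1}.
\end{equation}

We set $q_\parallel=\|\nabla'f\|^2$ and $q_\perp=\langle L_rf,f\rangle\ge0$. The inequality $-\Delta_y+r^2|y|^2\le L_r+16r$ implies that
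\begin{equation}\label{yest}
\||y|f\|^2\le R^{-2}q_\perp+16R^{-1}\|v\|^2,\qquad
\|\nabla_yf\|^2\le q_\perp+16\|r^{1/2}v\|^2 .
\end{equation}
Combining~\eqref{form}, \eqref{coef} and~\eqref{yest} gives
\begin{equation}\label{split}
\big|q[v]-q_\parallel-q_\perp\big|\le CR^{-1}(q_\parallel+q_\perp)+CR^{-1/2}\|v\|^2.
\end{equation}
In particular there is an $R_0$ such that
\begin{equation}\label{coer}
q_\parallel+q_\perp\le2q[v]+\|v\|^2\quad\text{for }v\in C_c^\infty(\cT_{R_0};F).
\end{equation}

\section{The Closed Sectors}\label{closed}

Let $V_\lambda$ be the irreducible representation of $\Spin(9)$ with highest weight $\lambda_1\ge\dots\ge\lambda_4\ge0$. We call the corresponding isotypic component of $L^2(\cM;F)$ a \emph{closed} sector if $\lambda_2>2$, and an \emph{open} sector otherwise. Let $Q$ be the projection onto the sum of the open sectors. It commutes with $\Delta$, with $H$ and with multiplication by $K$-invariant functions, and so it preserves $C_c^\infty$.

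The selection rule behind the next proposition is due to~\cite{OAI}, and with the threshold $\lambda_2>2$ to~\cite[Section 6]{Sethi}. We include a proof of the version we use.

\begin{proposition}\label{discrete}
If $u\in\cH\cap C_c^\infty$ and $Qu=0$, then
\begin{equation}\label{confine}
\|\nabla u\|^2+\int(V+r)|u|^2\le C\big(q[u]+\|u\|^2\big).
\end{equation}
Hence $H$ has compact resolvent on $\cH\cap\ker Q$.
\end{proposition}

\begin{proof}
Let $v\in C_c^\infty(\cT_{R_0};F)$ with $Qv=0$. In the representation~\eqref{frep}, $\Spin(9)$ acts by left translation in $k$. As a function on $\Spin(9)$, $Pf$ belongs to the representation induced from the $\Spin(8)$-module $F_0$.

The group $\Spin(8)$ acts trivially on the line in $F'$. The generator of a plane rotation has eigenvalues $\pm i/2$ on $\bbR^{16}$, so its weights on $F''$ are sums of eight terms $\pm1/4$. Every highest weight $\lambda'$ of $F_0$ thus has $\lambda_1'\le2$. By the branching rule, every $\Spin(8)$-type in $V_\lambda$ has $\lambda_1'\ge\lambda_2$. Frobenius reciprocity now gives $Pf=0$. Hence $q_\perp\ge2\int r|v|^2$, and by~\eqref{coer},
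$$\int r|v|^2\le q[v]+\|v\|^2 .$$

On $\{r\le R_0+2\}\cup\{\rho\ge1/2\}$ we have $V+B\ge r-C$ pointwise. Choose smooth $K$-invariant functions with bounded gradients and $\phi_0^2+\phi_1^2=1$, with $\phi_0$ supported in this set and $\phi_1$ in $\cT_{R_0}$. The IMS localization formula gives $\int r|u|^2\le q[u]+C\|u\|^2$. Since $|B|\le Cr$, this implies~\eqref{confine}. Compactness follows from Rellich's theorem.
\end{proof}

For large $E$ we substitute $X=E^{1/4}x$, which turns $H/E$ into
\begin{equation}\label{Hh}
H_h=-h^2\Delta+V(x)+hB(x),\qquad h=E^{-3/4}.
\end{equation}
When working with $H_h$, the symbols $s,r,\rho$ refer to $x$.

Let $K_0\subset K$ be the common stabilizer of the diagonal matrices with entries in $\cC$. Letting $G$ act trivially on $V_\lambda$, we set
$$d_\lambda=\dim V_\lambda\cdot\dim\Hom_{K_0}(V_\lambda,F).$$

\begin{theorem}\label{sector}
If $\lambda_2>2$, then the number of eigenvalues of $H$ in $[0,E]$ in the sector $\lambda$ is
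$$N_\lambda(E)=\frac{\Gamma(1/4)^2}{540\,\pi^{3/2}}\,d_\lambda E^{9/4}+o(E^{9/4}).$$
\end{theorem}

\begin{proof}
Restricting equivariant functions to the diagonal matrices identifies this sector of $\cH$ with $L^2(\cC,w\,ds;\bbC^{d_\lambda})$. The diagonal matrices meet the $K$-orbits orthogonally. So if $U$ represents $u$, then
$$\|\nabla u\|^2=\int\big(|\nabla_sU|^2+\langle\Theta U,U\rangle\big)w\,ds,$$
where $\Theta(s)\ge0$ is a smooth matrix function on $\cC$. By Appendix~\ref{appC}, we must show that
\begin{equation}\label{lim}
h^3N_\lambda\longrightarrow\frac{d_\lambda}{6\pi^2}\int_\cC(1-V)_+^{3/2}ds .
\end{equation}
The lower bound follows from the usual Dirichlet Weyl law on relatively compact subdomains of $\cC$.

For the upper bound, note that $w$ is a product of positive linear functions, and hence log-concave. On a convex set of diameter $d$, the first non-zero Neumann eigenvalue for such a weight is at least $\pi^2/d^2$, see~\cite{FNT}. Consider a form $\int(h^2|\nabla U|^2+\Phi|U|^2)w\,ds$ with $\Phi\ge0$, and cut its domain into convex cells of diameter less than $\pi h\Lambda^{-1/2}$. By Neumann bracketing, the number of its min-max values in $[0,\Lambda]$ is at most $d_\lambda$ times the number of cells meeting $\{\Phi\le\Lambda\}$.

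Fix $M\ge1$ and use the IMS formula to separate $\{r\ge M\}$ from $\{r\le2M\}$, with error $O(h^2)$. In the first region, \eqref{confine} allows us to apply the cell count with $\Phi=V+hr$ and a constant $\Lambda$ independent of $M$. The contribution is at most
$$Ch^{-3}\int_M^{\Lambda/h}(r^{-1}+h)^2\,dr\le Ch^{-3}M^{-1}.$$
In the second region $hB=O(h)$, and we discard $\Theta$. By the cell count, the layer of width $d$ along the walls of $\cC$ contributes at most $C_Mdh^{-3}$ for small $h$. The rest is a convex polytope on which $w$ is smooth and positive, and there the usual Neumann Weyl law applies. Letting $h\to0$, then $d\to0$, and then $M\to\infty$ proves~\eqref{lim}.
\end{proof}

\section{Weyl's Law for the Bound States}\label{count}

\subsection{The Local Density of States}

Let $\Pi=\one_{[0,1]}(H_h)$, acting on $\cH$. For an orthonormal basis $\{u_j\}$ of its range, set
$$e(x)=\sum_j|u_j(x)|^2,\qquad d\mu=e(x)\,dx .$$
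Then $\int\phi\,d\mu=\Tr(\Pi\phi\Pi)$ for bounded $G$-invariant $\phi\ge0$. Bessel's inequality gives
\begin{equation}\label{bessel}
e(x)\le2^{24}\sup\{|u(x)|^2:\ u\in\Ran\Pi,\ \|u\|=1\}.
\end{equation}

We use the length scale $\ell(x)=\delta\rho(x)$, where $\delta>0$ is a small absolute constant. By~\eqref{Vest}, the functions $r$, $\rho$ and $V$ vary by factors $1+O(\delta)$ on the ball of radius $4\ell(x)$ about $x$. Fix $b\ge1$, on which constants may depend, and set
$$\cR=\{r\le b/h\},\qquad\Omega=\{V\le4,\ \ell\ge h\}.$$
On $\Omega$ we have $r\le2/\rho\le2\delta/h$. We first show that the rest of $\cR$ holds few states.

\begin{lemma}\label{rough}
We have $\mu(\cR\setminus\Omega)\le Ch^{-22}$.
\end{lemma}

\begin{proof}
Let $u\in\Ran\Pi$ with $\|u\|=1$, so that $\|H_h^ju\|\le1$ for all $j$. Suppose that $x_0\in\cR$ and that $V(x_0)$ is at most a fixed constant. In the variable $z=(x-x_0)/h$ we have $H_h=-\Delta_z+V+hB$. By~\eqref{Vest} and $hr\le b$, the potential is uniformly bounded in $C^\infty(|z|<1)$. Interior elliptic estimates in the $z$ variables give
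\begin{equation}\label{ell}
\|u\|_{H^{2k}(|z|<1/2)}\le C_k\sum_{j\le k}\|H_h^ju\|_{L^2(|z|<1)} .
\end{equation}
By Sobolev's inequality and~\eqref{bessel}, $e(x_0)\le Ch^{-27}$. This applies on $\cR\cap\{\ell<h\}$, where $V\le2b^2\delta^{-2}$. By~\eqref{vol} that set has volume $O(h^{-11}h^{16})$, so its $\mu$-measure is $O(h^{-22})$.

Now let $x_0\in\cR$ with $V_0=V(x_0)\ge4$. We claim that $e(x_0)\le C\ell^{-27}$, where $\ell=\ell(x_0)$. With $z=(x-x_0)/\ell$,
$$V_0^{-1}H_h=-\eta^2\Delta_z+V_0^{-1}V+\eta\,\ell V_0^{-1/2}B,\qquad
\eta=\frac{h}{\ell V_0^{1/2}}\le\frac{Chr}{V_0}\le C .$$
On $|z|<1$ the functions $V_0^{-1}V$ and $\ell V_0^{-1/2}B$ are bounded in $C^\infty$, and $V_0^{-1}V\ge1/2$. If $\eta$ is bounded below, then the claim follows from elliptic estimates as before.

If $\eta$ is small, then $\sigma-V_0^{-1}H_h$ is semiclassically elliptic on this ball for $|\sigma|<2/5$. It has a local left parametrix $G_\sigma$, holomorphic in $\sigma$, whose error is uniformly bounded from $L^2(dz)$ to $C^0$. The spectrum of $V_0^{-1}H_h$ on $\Ran\Pi$ lies in $[0,1/4]$. For $|\sigma|=1/3$ we can therefore form $u_\sigma=(\sigma-V_0^{-1}H_h)^{-1}u\in\Ran\Pi$, with $\|u_\sigma\|\le12$. Then
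$$u=\frac1{2\pi i}\oint u_\sigma\,d\sigma,\qquad u_\sigma(x_0)=(G_\sigma u)(x_0)+O(\ell^{-27/2}).$$
The holomorphic term integrates to zero, which proves the claim.

Where $V\ge4$ we have $r\ge1$ and $\rho\ge1/r$. Hence, by~\eqref{vol},
$$\mu(\cR\cap\{V\ge4\})\le C\int_1^{b/h}\!\!\int_{1/r}^\infty r^{10}\rho^{-12}\,d\rho\,dr\le Ch^{-22}.$$
\end{proof}

On $\Omega$ we use the local Weyl law with sharp remainder, in the following form.

\begin{theorem}[{Ivrii \cite[Chapter 4]{Ivrii}}]\label{local}
Let $T\ge0$ be a self adjoint operator on the $L^2$-sections of a Hermitian bundle of rank $m$ over a Riemannian $n$-manifold. Suppose that on test sections in a coordinate ball $\{|z|<4\}$, in a unitary frame,
$$T=-\eta^2\Delta_g+\Phi+\eta\Big(\sum_jb_j\,\eta\pa_{z_j}+b_0\Big),\qquad0<\eta\le1 .$$
Here $\Phi$ is real and scalar, the $b_j$ are matrices, and $|\Phi-1|+|\nabla\Phi|\ge c>0$. Then for $\phi\in C_c^\infty(|z|<1)$,
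$$\Tr\big(\phi\,\one_{[0,1]}(T)\big)=\frac{m\,\omega_n}{(2\pi\eta)^n}\int\phi\,(1-\Phi)_+^{n/2}\,d\mathrm{vol}_g+O(\eta^{1-n}),$$
where $\omega_n$ is the volume of the unit ball. The remainder is uniform when $c$ is fixed and $g$, $g^{-1}$, $\Phi$, $b_j$, $\phi$ range over bounded subsets of $C^\infty$.
\end{theorem}

Nothing further is assumed about $T$ outside the ball, since the Tauberian proof uses the propagator only for short times.

\begin{proposition}\label{density}
As $h\to0$,
\begin{align}
\mu(\cR)&=\frac{h^{-24}}{8!\,18!}+O(h^{-23}),\label{mu1}\\
\mu\big(\cR\cap\{r\ge h^{-1/3}\}\big)&=O(h^{-22}).\label{mu2}
\end{align}
\end{proposition}

\begin{proof}
We first construct uniform charts on the quotient by $G$. Fix $x_0\in\Omega$ and let $\ell=\ell(x_0)$. Put $k_a=\ell\kappa_a/|\kappa_ax_0|$. Then $\|k_a\|\le\delta$, and the vectors $k_ax_0/\ell$ are orthonormal. For $\vartheta\in\bbR^3$ and $z$ normal to the orbit at $x_0$, consider
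$$(\vartheta,z)\longmapsto\ell^{-1}\big(e^{\vartheta\cdot k}(x_0+\ell z)-x_0\big).$$
Expanding the exponential shows that, on bounded sets, this map differs from a linear isometry by $O(\delta)$ in $C^\infty$, uniformly in $x_0$.

The slice $\{x_0+\ell z:|z|<4\}$ meets each orbit at most once. Indeed, suppose that it contains $x$ and $gx$, where $g=e^{\varphi\kappa}$ is a rotation through $\varphi\in(0,\pi]$. Then $2\sin(\varphi/2)|\kappa x_0|=|gx_0-x_0|\le8\ell$ and $|\kappa x_0|\ge\rho(x_0)$, so $\sin(\varphi/2)\le4\delta$. This leads to the contradiction
$$0=\langle gx-x,\kappa x_0\rangle\ge\sin\varphi\,|\kappa x_0|^2-8\ell\sin(\varphi/2)|\kappa x_0|>0 .$$
So $z$ is a coordinate on the quotient, and $\ell|z|=\dist(x,Gx_0)$.

On gauge invariant functions, $\vartheta$-derivatives at $\vartheta=0$ act by polynomials in the bounded matrices $d\tau(k_a)$. The orbit volume, divided by its value at $x_0$, is $1+O(\delta)$ in $C^\infty$. After conjugation by the square root of this volume, $H_h$ has the form in Theorem~\ref{local}, with
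$$n=24,\qquad m=2^{24},\qquad\eta=h/\ell,\qquad\Phi=V,$$
and with $g$ equal to $\ell^{-2}$ times the quotient metric. The term $hB$ contributes $\ell B=O(r\rho)=O(1)$ to $b_0$. By~\eqref{Vest}, $V$ is bounded in $C^\infty$ and $|\nabla_zV|\ge\delta V$. All the hypotheses thus hold uniformly.

Choose a maximal set of points $x_j\in\Omega$ such that the $\ell_j/4$-neighborhoods of their orbits are disjoint, where $\ell_j=\ell(x_j)$. The $3\ell_j/4$-neighborhoods cover $\Omega$. Each of these neighborhoods has $\nu$-measure comparable to $\ell_j^{24}$, so the $\ell_j$-neighborhoods have bounded overlap. They lie in $\cR\cap\{V\le8\}$. Take a cutoff $\psi$, supported in $[0,1)$ and equal to 1 on $[0,3/4]$, and set
$$\psi_j=\psi\big(\dist(x,Gx_j)/\ell_j\big),\qquad\phi_j=\psi_j\prod_{i<j}(1-\psi_i).$$
Each $\phi_j$ is uniformly smooth in its chart. Moreover $0\le\sum\phi_j\le1$, with $\sum\phi_j=1$ on $\Omega$. Theorem~\ref{local} gives
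\begin{equation}\label{cell}
\int\phi_j\,d\mu=\frac{\omega_{24}}{(\pi h)^{24}}\int\phi_j(1-V)_+^{12}\,d\nu+O\big((\ell_j/h)^{23}\big).
\end{equation}

On $\{V\le8\}$ we have $\rho\le C\min(r,r^{-1})$. By~\eqref{vol}, the errors in~\eqref{cell} add up to at most
$$Ch^{-23}\int_{V\le8}\rho^{-1}d\nu\le Ch^{-23}\int_0^\infty r^8\min(r,r^{-1})^{14}\,dr\le Ch^{-23}.$$
The part of $\{V\le1\}$ outside $\Omega$ has $\nu$-measure at most
$$C\int_0^\infty r^8\min(h,r^{-1})^{15}dr\le Ch^6 .$$
Summing~\eqref{cell}, and using Lemma~\ref{rough} and~\eqref{const}, we obtain~\eqref{mu1}.

Since $\ell_j\ge h$, \eqref{cell} also gives $\int\phi_j\,d\mu\le C(\ell_j/h)^{24}$. For $M\ge1$, the $\phi_j$ whose supports meet $\{r\ge M\}$ therefore contribute at most
$$Ch^{-24}\nu\big(\{V\le8,\ r\ge M/2\}\big)\le Ch^{-24}M^{-6}.$$
Taking $M=h^{-1/3}$ and using Lemma~\ref{rough} again proves~\eqref{mu2}.
\end{proof}

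\subsection{The Open Sectors}

Let $\mu_o\le\mu$ be defined like $\mu$, with $\Pi Q$ in place of $\Pi$.

\begin{proposition}\label{open}
We have $\mu_o(\cR)\le Ch^{-22}$.
\end{proposition}

\begin{proof}
Let $M=h^{-1/3}$. Take a cutoff $\chi_0$, equal to 1 on $[0,1]$ and 0 on $[2,\infty)$, and set
$$\chi=\chi_0(V/4)\,\chi_0\big(|x|^2/(3M^2)\big).$$
Then $\chi=1$ on $\{V\le4,\ r\le M\}$. By Lemma~\ref{rough} and~\eqref{mu2}, it suffices to bound $\int\chi^2d\mu_o=\|\chi\Pi Q\|_{HS}^2$.

By~\eqref{Vest}, the functions $(h\pa)^\alpha\chi$ are uniformly bounded. Squaring~\eqref{ell} and summing over a cover of the support of $\chi$ with bounded overlap shows that the operators $(h\pa)^\alpha\chi\Pi$ are uniformly bounded. Hence so is $T^9\chi\Pi$, where
$$T=1-h^2\Delta+M^{-2}|x|^2$$
acts on $L^2(\cM;F)$. As $T$ and $\chi$ commute with $Q$,
$$\|\chi\Pi Q\|_{HS}\le C\|T^{-9}Q\|_{HS}.$$

The eigenvalues of $T$ are $1+(2n+27)h/M$, $n\ge0$. As a $\Spin(9)$-module, the $n$th eigenspace is $F$ tensored with the homogeneous polynomials of degree $n$ on $\cM$. If $V_\lambda\subset V_{\lambda'}\otimes F$, then $\lambda-\lambda'$ is a weight of $F$. The entries of such a weight are sums of 24 terms $\pm1/4$. So only polynomials of type $\lambda'$ with $\lambda_2'\le8$ contribute to the open sectors.

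Every polynomial on $\cM$ is a sum of products of a polynomial in the six entries of $xx^t$ with an $O(9)$-harmonic polynomial. By~\cite{KV}, the harmonic polynomials form $\bigoplus U_{\lambda'}\otimes V_{\lambda'}$. Here $\lambda'$ runs over the partitions with at most three parts, $U_{\lambda'}$ is the corresponding irreducible $GL_3$-module, and the summand has degree $|\lambda'|$. For $\lambda'_2\le8$, Weyl's dimension formula gives
$$\dim U_{\lambda'}\le C(1+\lambda_1')^2,\qquad\dim V_{\lambda'}\le C(1+\lambda_1')^7 .$$
The open part of the first $n$ eigenspaces thus has dimension at most $Cn^6\cdot n^{10}$. It follows that $\|T^{-9}Q\|^2_{HS}\le C(M/h)^{16}=Ch^{-64/3}$.
\end{proof}

\subsection{The Counting Theorem}

Let $N_o(E)$ be the contribution of the open sectors to $N(E)$.

\begin{theorem}\label{main}
For every $\epsilon>0$ the number $N(E)$ of eigenvalues of $H$ in $[\epsilon,E]$ is finite. As $E\to\infty$,
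$$N(E)=\frac{E^{18}}{8!\,18!}+O(E^{69/4}),\qquad N_o(E)=O(E^{33/2}).$$
\end{theorem}

\begin{remark}
By~\cite{Qi}, every bound state of $H$ labels two-body scattering channels of the $SU(3)$ model. The theorem therefore also gives the asymptotic distribution of the thresholds of these channels.
\end{remark}

\begin{corollary}
There is a constant $C$ such that, for all large $E$, the interval $[E,E+CE^{1/4}]$ contains an eigenvalue of $H$. The continuous spectrum accounts for a fraction $O(E^{-3/2})$ of the local trace $\Tr\big(\one_{\{r\le E\}}\one_{[0,E]}(H)\one_{\{r\le E\}}\big)$.
\end{corollary}

\begin{proof}
For large $C$ the theorem gives $N(E+CE^{1/4})>N(E)$. By Proposition~\ref{discrete} the continuous subspace lies in $\Ran Q$. The second statement thus follows from~\eqref{mu1} and Proposition~\ref{open}, with $b=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $C_\epsilon\ge1$ be the constant in Theorem~\ref{localize} below. Put $R=C_\epsilon E$ and $b=4C_\epsilon$. By that theorem, every normalized eigenfunction of $H$ with eigenvalue in $[\epsilon,E]$ satisfies
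$$1\le\int_{r\le R}|u|^2+C\int_{R\le r\le4R}|u|^2 .$$
After the rescaling~\eqref{Hh}, both regions lie in $\cR$, and the second lies in $\{r\ge1/h\}$. We sum over an orthonormal family of such eigenfunctions and use Proposition~\ref{density}. This gives
$$N(E)\le\mu(\cR)+C\mu\big(\cR\cap\{r\ge1/h\}\big)\le\frac{h^{-24}}{8!\,18!}+Ch^{-23}.$$
Summing only over eigenfunctions in $\Ran Q$ gives $N_o(E)\le C\mu_o(\cR)\le Ch^{-22}$.

By Proposition~\ref{discrete}, the range of $\Pi(1-Q)$ is spanned by eigenfunctions. Only a fixed finite number of them have energy below $\epsilon$. Hence
$$N(E)+C\ge\Tr\Pi(1-Q)\ge\mu(\cR)-\mu_o(\cR)\ge\frac{h^{-24}}{8!\,18!}-Ch^{-23}.$$
Since $h=E^{-3/4}$, the theorem follows.\qed

\section{A Uniform Mourre Estimate}\label{mourre}

The transverse operator $L_r$ depends on the position along the valley, and its commutator with $r\pa_r$ is of size $r$. We compensate by contracting the transverse variables at the rate at which the valley narrows. In the representation~\eqref{frep}, let
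\begin{equation}\label{Adef}
A=r\pa_r-\tfrac12\,y\cdot\pa_y-\tfrac72 .
\end{equation}
This operator is antisymmetric, and it commutes with the stabilizer of $X^0$, so it acts on $C_c^\infty(\cT_R;F)$. It satisfies $[L_r,A]=-L_r$, which vanishes on the transverse ground states.

A conjugate operator that follows these ground states is also used in~\cite{Qi}. To count eigenvalues we need the dependence of the error on the energy, and so we state the estimate without a spectral cutoff.

\begin{theorem}\label{mest}
There is a constant $C_1$ such that, for $R\ge R_0$ and $v\in C_c^\infty(\cT_R;F)$,
\begin{equation}\label{mineq}
\big|\Re\langle Hv,Av\rangle-q[v]\big|\le C_1R^{-1}\|Hv\|^2+C_1R^{-1/2}\|v\|^2 .
\end{equation}
\end{theorem}

At energy $E\ge\epsilon$ the commutator is thus positive once $R$ is a large multiple of $E$. This leads to the following bound on eigenfunctions.

\begin{theorem}\label{localize}
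For each $\epsilon>0$ there are constants $C_\epsilon\ge1$ and $C$ with the following property. If $u\in\cH$ and $Hu=Eu$ with $E\ge\epsilon$, then for all $R\ge C_\epsilon E$,
$$\int_{r\ge R}|u|^2\le C\int_{R\le r\le4R}|u|^2 .$$
\end{theorem}

\appendix
\bigskip
\centerline{\LARGE\bf Appendices}

\section{Proof of the Mourre Estimate}\label{appA}

We first bound the transverse energy. Let $f'=(1-P)f$. The gap of $L_r$ gives $\|f'\|^2\le q_\perp/(2R)$. Since $P$ commutes with the stabilizer of $X^0$, the restriction of $f'$ to $|y|<1$ represents a smooth function $v'$ on $\cT_R$. As $v$ has compact support in $\cT_R$, we may polarize~\eqref{form} to get
$$\langle Hv,v'\rangle=\langle a\nabla'f,\nabla'f'\rangle+q_\perp+\langle Wf,f'\rangle .$$
Now $\nabla'f'=(1-P)\nabla'f-[\nabla',P]f$, and $\langle\nabla'f,(1-P)\nabla'f\rangle\ge0$. So~\eqref{coef} and~\eqref{commP} give
$$\Re\langle a\nabla'f,\nabla'f'\rangle\ge-CR^{-1}\big(q_\parallel+\|v\|^2\big).$$
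As $W$ is bounded, it follows that
$$q_\perp\le\big(\|Hv\|+C\|v\|\big)\Big(\frac{q_\perp}{2R}\Big)^{1/2}+CR^{-1}\big(q_\parallel+\|v\|^2\big).$$
Together with~\eqref{coer}, this shows that
\begin{equation}\label{perp}
q_\parallel\le\|Hv\|^2+2\|v\|^2,\qquad q_\perp\le CR^{-1}\big(\|Hv\|^2+\|v\|^2\big).
\end{equation}

We now compute the commutator. For small $t$, let $v_t$ be represented by
$$f_t(k,r,y)=e^{-7t/2}f(k,e^tr,e^{-t/2}y).$$
Then $2\Re\langle Hv,Av\rangle$ is the derivative of $q[v_t]$ at $t=0$. Changing variables in~\eqref{form} gives
$$q[v_t]=e^{2t}\langle a_t\nabla'f,\nabla'f\rangle+e^{-t}q_\perp+\langle W^{(t)}f,f\rangle .$$
Here $a_t$ is $a$ with $y/r$ replaced by $e^{3t/2}y/r$, and
$$W^{(t)}=e^{2t}V(y)+e^{t/2}B(y)+e^{2t}r^{-2}W_0(e^{3t/2}y/r).$$
The derivative of $W^{(t)}$ at $t=0$ is $O(|y|+R^{-2})$. By~\eqref{coef} and~\eqref{yest},
$$2\Re\langle Hv,Av\rangle=2q_\parallel-q_\perp+O\big(R^{-1}(q_\parallel+q_\perp)+R^{-1/2}\|v\|^2\big).$$
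By~\eqref{split} we may replace $2q_\parallel-q_\perp$ by $2q[v]-3q_\perp$, with an error of the same form. Inserting~\eqref{perp} proves~\eqref{mineq}.\qed

\section{Localization Estimates}\label{appB}

Here we prove Theorem~\ref{localize}. Constants denoted $C$ depend only on $\epsilon$. Since $R\ge C_\epsilon E\ge C_\epsilon\epsilon$, we can make both $R$ and $R/E$ as large as we like by the choice of $C_\epsilon$. Set
$$m(R)=\int_{r\ge R}|u|^2,\qquad n(R)=m(R)-m(4R).$$
The eigenfunction $u$ is smooth. For real Lipschitz $\phi$ of compact support it satisfies
\begin{equation}\label{ims}
q[\phi u]=E\|\phi u\|^2+\||\nabla\phi|u\|^2 .
\end{equation}

\emph{Step 1: Outside the tube.} On $\{\rho\ge1/4,\ r\ge R\}$ we have $V+B-E\ge r^2/32$. For $\phi$ supported there, \eqref{ims} gives
$$\|\nabla(\phi u)\|^2+\tfrac1{32}\|r\phi u\|^2\le\||\nabla\phi|u\|^2 .$$
We use this twice, each time truncating at large $r$ and removing the truncation by Fatou's lemma. First let $\phi$ be a cutoff with bounded gradient, equal to 1 on $\{\rho\ge1/3,\ r\ge R+1\}$. The integral of $r^2|u|^2$ over this set is then at most $Cm(R)$. Next let $\phi$ be $r$ times a cutoff supported in this set, so that $|\nabla\phi|\le Cr$. We obtain
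\begin{equation}\label{off}
\int_{\rho\ge1/2,\ r\ge2R}r^2\big(|\nabla u|^2+|u|^2\big)\le Cm(R).
\end{equation}

\emph{Step 2: Shells in the tube.} Let $\zeta(\rho)$ be a smooth cutoff, equal to 1 for $\rho\le1/2$ and 0 for $\rho\ge3/4$. Let $f$ represent $\zeta u$ as in~\eqref{frep}. Choose $\psi\in C_c^\infty((1,4))$ equal to 1 on $[2,3]$. For $R'\ge R$, apply~\eqref{ims} with $\phi=\psi(r/R')\zeta$, and then~\eqref{coer} and~\eqref{yest}. For norms taken over the shell $2R'\le r\le3R'$, this gives
\begin{equation}\label{shell}
\|\pa_rf\|^2\le CE\,n(R'),\qquad\|\nabla_yf\|^2\le CR'\,n(R').
\end{equation}

\emph{Step 3: The commutator.} Let $\chi_1$ be a smooth increasing function, equal to 0 on $(-\infty,2]$ and 1 on $[3,\infty)$. For $R_1\ge2R$ set
$$\chi(r)=\chi_1(r/R)-\chi_1(r/R_1),\qquad v=\chi\zeta u\in C_c^\infty(\cT_R;F).$$
Then $(H-E)v=g_1+g_2$, where $g_1=\chi[H,\zeta]u$ and $g_2=[H,\chi]\zeta u$.

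Pointwise, $|g_1|\le C(|\nabla u|+|u|)$ and $|Av|\le Cr(|\nabla u|+|u|)$. The support of $g_1$ lies in the region of~\eqref{off}, so
$$|\langle g_1,Av\rangle|+\|g_1\|^2\le CR^{-1}m(R).$$
The function $g_2$ is represented by $-2\chi'\pa_rf-\chi''f$. It is supported in the two shells of Step 2 with $R'=R$ and $R'=R_1$. On each of them~\eqref{shell} gives
$$\|g_2\|\le\frac C{R'}\big(En(R')\big)^{1/2},\qquad\|Av\|\le CR'\big(En(R')\big)^{1/2}.$$
Since $\Re\langle v,Av\rangle=0$, we conclude that
\begin{gather*}
\Re\langle Hv,Av\rangle\le CE\big(n(R)+n(R_1)\big)+CR^{-1}m(R),\\
\|Hv\|^2\le2E^2\|v\|^2+Cm(R).
\end{gather*}
By~\eqref{ims}, $q[v]\ge E\|v\|^2$. For large $C_\epsilon$ we have $2C_1E^2R^{-1}+C_1R^{-1/2}\le E/2$. Theorem~\ref{mest} therefore gives
$$\|v\|^2\le C\big(n(R)+n(R_1)\big)+CR^{-1}m(R).$$

As $u\in L^2$, we have $n(R_1)\to0$ as $R_1\to\infty$. By~\eqref{off}, the limit of $\|v\|^2$ is at least $m(4R)-CR^{-2}m(R)$. Hence
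$$m(R)=n(R)+m(4R)\le Cn(R)+CR^{-1}m(R).$$
For large $C_\epsilon$ the last term is absorbed into the left hand side.\qed

\section{Two Phase Space Integrals}\label{appC}

If a measure gives $\{V\le t\}$ a mass proportional to $t^\beta$, then
\begin{equation}\label{beta}
\int(1-V)_+^p=\frac{\Gamma(p+1)}{\Gamma(p+\beta+1)}\int e^{-V}.
\end{equation}

\begin{enumerate}
\item For Lebesgue measure on $\cC$ we have $\beta=3/4$. On the positive octant put $t=(s_2s_3,s_1s_3,s_1s_2)$. Then $V=|t|^2$ and $dt=2(t_1t_2t_3)^{1/2}ds$. The octant consists of six chambers, so $\int_\cC e^{-V}ds=\Gamma(1/4)^3/96$. Therefore
$$\frac1{6\pi^2}\int_\cC(1-V)_+^{3/2}ds=\frac{\Gamma(1/4)^2}{540\,\pi^{3/2}} .$$

\item For $\nu$ we have $\beta=6$. Adjoin a tenth column to $X$, and define $V$ on $3\times10$ matrices by the formula in~\eqref{ham}. The integral over the new column is Gaussian, and comparison with~\eqref{nu} gives
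$$I:=\int_{\bbR^{3\times10}}e^{-V}dX=8\pi^{7/2}\int e^{-V}d\nu .$$
This is a bosonic Yang--Mills integral, whose value is known, see~\cite{KS}. To compute it, let
$$\Gamma_3(p)=\int_{S>0}e^{-\Tr S}(\det S)^{p-2}dS=\pi^{3/2}\Gamma(p)\Gamma(p-\tfrac12)\Gamma(p-1),$$
where $S$ runs over the positive symmetric $3\times3$ matrices. Under $S=XX^t$, Lebesgue measure pushes forward to $\pi^{15}\Gamma_3(5)^{-1}(\det S)^3dS$. The adjugate $S'=(\det S)S^{-1}$ maps the positive cone bijectively to itself, with
$$\Tr S'=V,\qquad\det S'=(\det S)^2,\qquad dS'=2(\det S)^2dS .$$
Hence $I=\pi^{15}\Gamma_3(5/2)/(2\Gamma_3(5))=\pi^{31/2}/7!$, and $\int e^{-V}d\nu=\pi^{12}/8!$. Since $\omega_{24}=\pi^{12}/12!$, formula~\eqref{beta} gives
\begin{equation}\label{const}
\frac{\omega_{24}}{\pi^{24}}\int(1-V)_+^{12}\,d\nu=\frac1{8!\,18!} .
\end{equation}
\end{enumerate}

\end{document}
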